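\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{Exact plateaus of classification trimmed likelihood curves and the trimming proportion they require}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Classification trimmed likelihood curves are used to choose the number of clusters in robust clustering, on the premise that they stop increasing at the right number. This work determines when the premise is exactly true. A Gibbs inequality adapted to trimming shows that a normal distribution is never split, whatever the dimension and the trimming proportion $\alpha$, if the eigenvalue constraint admits its covariance matrix. For normal components with small overlap $\omega$ and an inactive constraint, the curves reach an exact plateau whenever $\omega\log(1/\alpha)$ is small. This condition is sharp up to a constant: with less trimming, and in particular with none, an extra cluster in the tails increases the likelihood. For fixed $\alpha>0$ the population solution is unique, and the plateau persists under contamination and in large samples.
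\end{abstract}

\section{Introduction}\label{s1}

A robust clustering method has to separate groups from outliers, and the number of groups it finds depends on how many observations it may discard. The TCLUST method \cite{G08} discards a proportion $\alpha$ of a sample $\mathcal X_n=\{x_1,\dots,x_n\}\subset\mathbb R^p$ and fits $k$ normal clusters to the rest. It maximizes
\[
\sum_{j=1}^k\sum_{i\in R_j}\log\big(\pi_j\phi(x_i;b_j,S_j)\big)
\]
over weights $\pi_j$, means $b_j$, scatter matrices $S_j$ and disjoint index sets $R_j$ that leave out $[n\alpha]$ observations. Here $\phi$ is the normal density. The \emph{eigenvalue ratio} of the $S_j$, that is, the largest of all their eigenvalues divided by the smallest, must not exceed a constant $c\in[1,\infty)$. Denote the maximum by $\LL(\alpha,k;\mathcal X_n)$ and its population version by $\LL_{\alpha,k}(P)$. In \cite{G11} it was proposed to choose $k$ by plotting these maxima and looking for small increments
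\[
t^n_{k,\alpha}=\LL(\alpha,k+1;\mathcal X_n)-\LL(\alpha,k;\mathcal X_n).
\]
This presumes that a distribution $P_0$ made of $k_0$ normal components satisfies
\begin{equation}\label{plateau}
\LL_{\alpha,k}(P_0)=\LL_{\alpha,k_0}(P_0)\quad\text{for all }k\ge k_0 .
\end{equation}

The closest earlier work on (\ref{plateau}) is that of Garc\'{\i}a-Escudero, Hennig, Mayo-Iscar, Morelli and Riani \cite{G25}, whose arXiv numbering we follow. They take a density proportional to the maximum of $k_0$ weighted normal densities, with a normalizing constant $\eta\ge1$ that measures overlap. Their Propositions 1 and 2 use Gibbs' inequality to compare the objective function at the true parameters with its value at any competitor, up to a term involving normalizing constants. This gives (\ref{plateau}) for $k_0=1$ and $\alpha=0$ (their Corollary 1). For $k_0>1$ they argue that (\ref{plateau}) holds approximately when $\eta\approx1$. For $\alpha>0$ the comparison does not determine the maximum even if $k_0=1$, because trimming shrinks the optimal scatter matrix, as is known for the MCD \cite{BDJ}.

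We obtain exact statements, in terms of the overlap $\omega=\eta-1$.
\begin{itemize}
\item Theorem \ref{t1} solves the population problem in closed form for a single normal distribution and every $\alpha>0$. It also covers several components of equal height whose retained ellipsoids are disjoint.
\item Theorem \ref{t2} proves (\ref{plateau}) for well-separated components with arbitrary weights and scatter matrices, both in the model of \cite{G25} and for ordinary mixtures. The trimming proportion may be as small as $\exp(-\epsilon_0/\omega)$.
\item Theorem \ref{t3} shows that (\ref{plateau}) is false for $\alpha\le\exp(-C_1/\omega)$, including $\alpha=0$, in every well-separated two-component model of \cite{G25}, and more generally when the overlaps are comparable.
\end{itemize}
Theorem \ref{t2} also gives uniqueness of the population solution for fixed $\alpha>0$. The consistency theorem of \cite{G08} assumes uniqueness, and a proof for well-separated normal components is described as a challenge in \cite{TGM}, in the setting of an extension of TCLUST.

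The use of Gibbs' inequality comes from \cite{G25}. Our main step is to replace the pair of conjugate convex functions behind that inequality by one suited to trimming. Without trimming, criteria for merging or splitting normal clusters appear in \cite{CN,TS}, and consistent choice of the number of clusters in classification models is studied in \cite{GR}. The bias of classification likelihood estimators, which drives Theorem \ref{t3}, goes back to \cite{BW}.

Section \ref{s2} contains the population results and Section \ref{s3} their consequences for samples. Section \ref{s4} gives examples and Section \ref{s5} concludes. Two lemmas are proved in the appendices.

\section{Theoretical results}\label{s2}

Write $q=1-\alpha$, $a=p/2$, $t_+=\max(t,0)$, $\log_+t=(\log t)_+$ and $P[h]=\int h\,dP$. For feasible weights and parameters put $D=\max_{i\le k}\pi_i\phi(\cdot;b_i,S_i)$, and define
\[
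\LL_{\alpha,k}(P)=\sup_D\Gamma(P,\alpha,D),\qquad
\Gamma(P,\alpha,D)=\sup\{P[z\log D]:0\le z\le1,\ P[z]=q\}.
\]
If $P_n$ is the empirical measure, then $\LL(\alpha,k;\mathcal X_n)=n\LL_{[n\alpha]/n,k}(P_n)$. For $\alpha>0$ the supremum is attained if $P$ is not concentrated on $k$ points after removing mass $\alpha$ \cite[Proposition 2]{G08}. It is also attained for $\alpha=0$ if $P$ has a density and finite second moments, by the compactness argument in the proof of Proposition \ref{p1} and Fatou's lemma.

When $P$ has a density $f$, it is convenient to leave the weights unnormalized. A \emph{kernel} is a function $g=m\phi(\cdot;b,S)$ with mass $m>0$. A \emph{configuration} is a family of at most $k$ \emph{clusters} $(Z_i,g_i)$, where the sets $Z_i$ are disjoint with total probability $q$ and the $S_i$ satisfy the constraint. Its value is
\begin{equation}\label{value}
V=\sum_i\Big(\int_{Z_i}f(1+\log g_i)-m_i\Big)
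=q(1+\log y)+\sum_i\Big(\int_{Z_i}f\zeta_i-m_i\Big),
\end{equation}
where $y>0$ is arbitrary and $\zeta_i=\log(g_i/y)$. Maximizing in $m_i$ gives $m_i=P(Z_i)$. Hence $\max V=\LL_{\alpha,k}(P)+q\log q$, and optimal configurations are the TCLUST solutions, with $\pi_i=m_i/q$ and zero weights omitted. In an optimal configuration $b_i$ is the mean of $P(\cdot|Z_i)$, and there is a threshold $\hat y\ge0$ such that $g_i=\max_lg_l\ge\hat y$ on $Z_i$ and $\max_lg_l\le\hat y$ on the trimmed set $Z_0$. We ignore labels and $P$-null sets.

\subsection{A Gibbs inequality for trimmed likelihoods}

Let $F_a$ be the distribution function of the gamma law with shape $a$ and scale one. For $T>0$ define
\[
\nu(T)=\frac{F_{a+1}(T)}{F_a(T)}\in(0,1),\qquad
\gamma(T)=F_a(T)\,\nu(T)^{-a}e^{-T/\nu(T)} .
\]
When $1-F_a(T)=\alpha$, the number $\nu(T)$ is the MCD shrinkage factor $\nu_\alpha$, and we set $\nu_0=1$. Since $F'_{a+1}=F_a-F_{a+1}$,
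\begin{equation}\label{nu}
\frac1{\nu(T)}-1=\frac{F'_{a+1}(T)}{F_{a+1}(T)}
=\Big(T\int_0^1v^ae^{T(1-v)}dv\Big)^{-1}.
\end{equation}
So $\nu$ is increasing and $\log F_{a+1}$ is strictly concave.

\begin{lemma}\label{l1}
Fix $s,T>0$. Put $\nu=\nu(T)$, $t_0=se^{-T}$, $y=s\gamma(T)$ and
\[
H(\zeta)=\frac{t_0}{\nu}(e^{\nu\zeta}-1)_+,\qquad
W(t)=\frac1\nu\Big(t\log\frac t{t_0}-t+t_0\Big)I_{\{t>t_0\}} .
\]
\begin{itemize}
\item[(i)] $t\zeta\le W(t)+H(\zeta)$ for all $t\ge0$ and $\zeta\in\mathbb R$. For $\zeta>0$ equality holds exactly when $t=t_0e^{\nu\zeta}$, and for $\zeta<0$ exactly when $t=0$.
\item[(ii)] Every kernel $g$ with $\max g=ye^h$ satisfies
\[
\int H(\log(g/y))=\Psi(h)\int g ,
\]
where $\Psi=0$ on $(-\infty,0]$, $\log\Psi$ is strictly concave on $(0,\infty)$, and $\max\Psi=\Psi(T/\nu)=1$.
\end{itemize}
\end{lemma}

\noindent\textit{Proof:} Part (i) is Young's inequality, as $W(t)=\sup_\zeta\{t\zeta-H(\zeta)\}$. For (ii), let $h>0$ and let $X$ have density $g/\int g$. Then $\log(\max g/g(X))$ has distribution function $F_a$. Integration by parts gives
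\begin{align*}
\Psi(h)&=\frac{e^{-h}}{y\Gamma(a)}\int_0^hH(h-v)v^{a-1}dv
=\frac{t_0e^{-h}}{y\Gamma(a+1)}\int_0^he^{\nu(h-v)}v^a\,dv\\
&=\frac{F_{a+1}(\nu h)}{F_{a+1}(T)}\,e^{-(1-\nu)(h-T/\nu)} .
\end{align*}
Thus $\Psi(T/\nu)=1$. By (\ref{nu}), $\log\Psi$ is strictly concave and its derivative at $T/\nu$ is $\nu(1/\nu-1)-(1-\nu)=0$. \hfill$\square$\medskip

Gibbs' inequality corresponds to the choice $H(\zeta)=ye^\zeta$, for which $\Psi\equiv1$. Our $H$ exceeds $ye^\zeta$ for some $\zeta$, so (ii) relies on the normal shape of $g$.

Given means $\mu_j$ and scatter matrices $\Sigma_j$, write $u_j(x)=\frac12(x-\mu_j)'\Sigma_j^{-1}(x-\mu_j)$, and let $\kappa$ be the eigenvalue ratio of $\Sigma_1,\dots,\Sigma_{k_0}$.

\begin{theorem}\label{t1}
Let $s,T>0$, and let the ellipsoids $B_j=\{u_j<T\}$, $j=1,\dots,k_0$, be disjoint. Suppose that $P$ has a density $f$ with
\[
f=se^{-u_j}\ \text{ on each }B_j,\qquad f\le se^{-T}\ \text{ elsewhere}.
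\]
Let $1-\alpha=P(\cup_jB_j)$ and $c\ge\kappa$. Then, for every $k\ge k_0$, the only optimal configuration consists of the $k_0$ clusters $(B_j,\hat g_j)$, where
\[
\hat g_j=P(B_j)\,\phi(\cdot;\mu_j,\nu(T)\Sigma_j).
\]
In particular, $\LL_{\alpha,k}(P)=\LL_{\alpha,k_0}(P)$ for $k\ge k_0$, and $\LL_{\alpha,k}(P)<\LL_{\alpha,k_0}(P)$ for $k<k_0$.
\end{theorem}

\noindent\textit{Proof:} Use the notation of Lemma \ref{l1}. For any disjoint sets $Z_i$ and any kernels $g_i$, the lemma gives
\begin{equation}\label{cert}
\sum_i\Big(\int_{Z_i}f\zeta_i-m_i\Big)
\le\int_{\cup Z_i}W(f)+\sum_i\Big(\int_{Z_i}H(\zeta_i)-m_i\Big)\le\int W(f).
\end{equation}
We have $\log(\hat g_j/y)=(T-u_j)/\nu$. This function has maximum $T/\nu$ and is positive exactly on $B_j$, where $f=t_0(\hat g_j/y)^\nu$. Also $W(f)=0$ outside $\cup_jB_j$. Hence the feasible configuration $(B_j,\hat g_j)$ gives equality in (\ref{cert}), and it is optimal by (\ref{value}).

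Any other optimal configuration also gives equality. For each $i$, the ellipsoid $\{\zeta_i>0\}$ is then nonempty and lies in $Z_i$, and $f=t_0e^{\nu\zeta_i}>t_0$ almost everywhere on it. So, for some $j$, the polynomials $\nu\zeta_i$ and $T-u_j$ agree on a set of positive measure. Thus $g_i=\hat g_j$ and $B_j\subset Z_i$. Equality in Lemma \ref{l1}(i) gives $P(Z_i\setminus B_j)=0$. Each $j$ occurs at most once because the $Z_i$ are disjoint, and at least once because their total probability is $q$. The strict inequality for $k<k_0$ follows since the maximum is attained. \hfill$\square$\medskip

The theorem allows arbitrary contamination outside the ellipsoids, as long as the density there stays below its boundary value. The case $k_0=1$ extends Corollary 1 of \cite{G25}, which is the case $\alpha=0$ below, to all trimming levels.

\begin{corollary}\label{c1}
If $P_0=N_p(\mu_0,\Sigma_0)$ and $c$ is at least the eigenvalue ratio of $\Sigma_0$, then
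\[
\LL_{\alpha,k}(P_0)=-\frac{1-\alpha}{2}\log|2\pi e\,\nu_\alpha\Sigma_0|
\quad\text{for all }k\ge1\text{ and }\alpha\in[0,1).
\]
\end{corollary}

\noindent\textit{Proof:} For $\alpha>0$, apply Theorem \ref{t1} with $F_a(T)=q$, and use $\int_{B_1}u_1\,dP_0=aF_{a+1}(T)=aq\nu_\alpha$. \hfill$\square$

\begin{remark}\label{r1}
The function $\gamma$ is strictly decreasing. Indeed, take $f$ normal and $T\ne T'$. Inequality (\ref{cert}) for $T$ does not involve the retained mass, and it is strict for the optimal cluster belonging to $T'$. Adding this inequality to the one with $T$ and $T'$ exchanged gives
\[
\big(F_a(T')-F_a(T)\big)\big(\log\gamma(T')-\log\gamma(T)\big)<0 .
\]
Moreover $\gamma(\infty)=0$. Since $\nu(T)\sim T/(a+1)$ as $T\to0$,
\[
\gamma_0:=\gamma(0+)=\frac{(a+1)^{a+1}e^{-a-1}}{\Gamma(a+2)}=\max_{h>0}\frac{h^{a+1}e^{-h}}{\Gamma(a+2)} .
\]
\end{remark}

\subsection{Well-separated components}

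Fix $k_0\ge2$, positive weights $\pi_j^0$ adding up to one, and scatter matrices $\Sigma_j$. The means $\mu_j$ are allowed to vary. Put
\[
f_j^0=\pi_j^0\phi(\cdot;\mu_j,\Sigma_j),\qquad
\eta=\Big(\int\max_jf_j^0\Big)^{-1},\qquad\omega=\eta-1 .
\]
Then $\omega\to0$ exactly when $\Delta=\min_{j\ne l}|\mu_j-\mu_l|\to\infty$. The density of $P_0$ will be one of
\[
\text{(C)}\quad f=\eta\max_jf_j^0,\qquad\qquad\text{(M)}\quad f=\sum_jf_j^0 .
\]
Model (C) is that of \cite{G25}, and (M) is the usual mixture. Let $f_j=\eta f_j^0$ in (C) and $f_j=f_j^0$ in (M). In both cases
\begin{equation}\label{sand}
\max_jf_j\le f\le\sum_jf_j,\qquad\int\min(f_j,f_l)\le\omega\quad(j\ne l).
\end{equation}

Heavy trimming can remove whole components, so we first identify those that survive. Let $s_j=\max f_j^0$. For $y>0$, define $T_j$ by $s_j\gamma(T_j)=y$ if $y<\gamma_0s_j$, and put $T_j=0$ otherwise. By Remark \ref{r1}, for each $\alpha\in(0,1)$ there is a unique $y=y(\alpha)$, continuous in $\alpha$, such that
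\[
\sum_j\pi_j^0F_a(T_j)=1-\alpha .
\]
For $\alpha=0$ take $y=0$, $T_j=\infty$ and $\nu(T_j)=1$. Define
\[
J(\alpha)=\{j:T_j>0\},\qquad k(\alpha)=\#J(\alpha),\qquad
\hat g_j=\pi_j^0F_a(T_j)\,\phi(\cdot;\mu_j,\nu(T_j)\Sigma_j).
\]
We call $\alpha$ \emph{regular} if $y(\alpha)\ne\gamma_0s_j$ for all $j$ and the matrices $\nu(T_j)\Sigma_j$, $j\in J(\alpha)$, have eigenvalue ratio strictly below $c$. Regularity does not depend on the means, and $k(\alpha)$ is locally constant at regular levels.

The case of main interest is $\alpha<\pi_{\min}=\min_j\pi_j^0$. Then $k(\alpha)=k_0$, because $\pi_j^0(1-F_a(T_j))\le\alpha$ for each $j$. The same inequality shows that the whole interval $[0,\bar\alpha]$ is regular if $\bar\alpha<\pi_{\min}$ and $c>\kappa/\nu_{\bar\alpha/\pi_{\min}}$.

\begin{theorem}\label{t2}
Let $A\subset[0,1)$ be a compact set of regular levels. There is $\epsilon_0>0$, not depending on the means or on $k$, such that the following holds in models (C) and (M). If $\alpha\in A\setminus\{0\}$ and
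\begin{equation}\label{cond}
\omega\log(e/\alpha)\le\epsilon_0,
\end{equation}
then for every $k\ge k(\alpha)$ every optimal configuration has exactly $k(\alpha)$ clusters. Consequently,
\[
\LL_{\alpha,k}(P_0)=\LL_{\alpha,k(\alpha)}(P_0)\ \text{ for }k\ge k(\alpha),\qquad
\LL_{\alpha,k}(P_0)<\LL_{\alpha,k(\alpha)}(P_0)\ \text{ for }k<k(\alpha).
\]
If $0\notin A$, the optimal configuration is unique.
\end{theorem}

The proof uses two lemmas about sequences of models, whose index we suppress. The letter $C$ denotes large constants that do not depend on this index, on $k$ or on the cluster considered. We write $\rho(x)=\min_j|x-\mu_j|$. By (\ref{sand}),
\begin{equation}\label{tail}
\int_{\{\rho^2\ge t\}}(1+\rho^2)f\le Ce^{-t/C}\qquad(t\ge0).
\end{equation}

\begin{lemma}\label{l2}
Let $\omega\to0$ and $\alpha\to\alpha_*$, with $\alpha_*$ regular. Take optimal configurations for arbitrary $k\ge k(\alpha_*)$. Eventually they contain, for each $j\in J(\alpha_*)$, a ``main'' cluster $(Z_j,g_j)$ with
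\[
m_j\to\pi_j^0F_a(T_j),\qquad b_j-\mu_j\to0,\qquad S_j\to\nu(T_j)\Sigma_j ,
\]
where $T_j$ refers to $\alpha_*$. The union $Z_+$ of the other clusters has probability tending to zero.
\end{lemma}

\begin{lemma}\label{l3}
In Lemma \ref{l2}, let $\alpha_*=0$. Put $\bar\omega=\omega+\alpha$ and
\[
\beta=\omega+\max_{j\le k_0}\Big(\Big|m_j-\int f_j\Big|+|b_j-\mu_j|+\|S_j-\Sigma_j\|\Big).
\]
Then eventually
\[
\beta\le C\bar\omega\log(1/\bar\omega),\qquad
\max_{j\le k_0}\int|I_{Z_j}f-f_j|\le C\bar\omega,\qquad
P_0(Z_+)\le Ce^{-1/(C\bar\omega)} .
\]
\end{lemma}

\noindent\textit{Proof of Theorem \ref{t2}:} If the theorem fails, there is a sequence of counterexamples with $\omega\log(e/\alpha)\to0$ and $\alpha\to\alpha_*\in A$. Eventually $k(\alpha)=k(\alpha_*)$. By Lemma \ref{l2} and the constraint, all $S_i$ have eigenvalues in $[1/C,C]$. Therefore every cluster satisfies
\begin{equation}\label{minmass}
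m_i\ge\max g_i/C\ge\hat y/C .
\end{equation}

Suppose $\alpha_*>0$. The ellipsoids $\{u_j<T_j+1\}$, $j\in J(\alpha_*)$, eventually have total probability greater than $q$, and on each of them $g_j\ge1/C$. Hence $\hat y\ge1/C$. Since $P_0(Z_+)\to0$, (\ref{minmass}) leaves only the main clusters.

Suppose $\alpha_*=0$. We have $G:=\max_{j\le k_0}g_j\ge e^{-C\rho^2}/C$, so (\ref{tail}) gives $\alpha\le P_0(G\le\hat y)\le C\hat y^{1/C}$. If there were another cluster, (\ref{minmass}) and Lemma \ref{l3} would give
\[
(\alpha/C)^C\le P_0(Z_+)\le Ce^{-1/(C\bar\omega)} .
\]
This is impossible, because $\bar\omega\log(1/\alpha)\to0$. So the number of clusters is as claimed, and the statements on $\LL_{\alpha,k}$ follow.

It remains to prove uniqueness when $\alpha_*>0$. Let $\vartheta$ collect the parameters $(m_j,b_j-\mu_j,S_j)$ of the main clusters, let $\hat\vartheta$ be its limit, and put $y_*=y(\alpha_*)$. For $\vartheta$ near $\hat\vartheta$, the best sets are the disjoint ellipsoids $\{g_j>y\}$ of total probability $q$, and this $y$ is near $y_*$. The resulting value is the minimum, over $y$ in a small interval around $y_*$, of
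\[
U(\vartheta,y)=q(1+\log y)+\sum_j\Big(\int f\log_+(g_j/y)-m_j\Big).
\]
With $h_j=\log(\max g_j/y)$, the $j$-th integral equals
\[
h_j|2h_jS_j|^{1/2}\int_{|\xi|\le1}(1-|\xi|^2)\,f\big(b_j+(2h_jS_j)^{1/2}\xi\big)\,d\xi .
\]
At bounded distance from $\mu_j$, the difference $f-f_j^0$ tends to zero with all its derivatives. So $U$ converges in $C^2$, near $(\hat\vartheta,y_*)$, to the function $U_*$ obtained by using $f_j^0$ in the $j$-th integral.

Write $\nu_j=\nu(T_j)$ and $d_j=\log(g_j/\hat g_j)$. Keeping the gap in Lemma \ref{l1}(i) on $\{u_j\le T_j/2\}$, we find
\[
U_*(\hat\vartheta,y_*)-U_*(\vartheta,y_*)\ge
\sum_j\int_{\{u_j\le T_j/2\}}\frac{f_j^0}{\nu_j}\big(e^{\nu_jd_j}-1-\nu_jd_j\big)\ge|\vartheta-\hat\vartheta|^2/C .
\]
Hence the Hessian of $U_*$ in $\vartheta$ is negative definite at $(\hat\vartheta,y_*)$. Eventually, then, $U(\cdot,y)$ is strongly concave on a fixed ball around $\hat\vartheta$, uniformly for $y$ near $y_*$. The minimum over $y$ is strongly concave too. By Lemma \ref{l2} all maximizers lie in this ball, so there is only one. \hfill$\square$

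\subsection{The effect of too little trimming}

Overlap makes the fitted clusters slightly too narrow. Far enough in the tails they underestimate the density so badly that a new cluster pays off, unless this region has been trimmed.

\begin{theorem}\label{t3}
Let $c>\kappa$.
\begin{itemize}
\item[(a)] In model (C), fix $\delta>0$ and assume that for each $j$ there is $l\ne j$ with $\int\min(f_j,f_l)\ge\delta\omega$. (For $k_0=2$ this always holds, with $\delta=1$.) There is $C_1$, not depending on the means, such that
\[
\LL_{\alpha,k_0+1}(P_0)>\LL_{\alpha,k_0}(P_0)\quad\text{whenever }\ \omega\le1/C_1\ \text{ and }\ 0\le\alpha\le e^{-C_1/\omega}.
\]
\item[(b)] For the mixture $\frac12N_p(re_1,I)+\frac12N_p(-re_1,I)$, with $e_1$ the first coordinate vector, the same holds when $\omega\le1/C_1$ and $0\le\alpha\le\omega^{C_1/\omega}$.
\end{itemize}
\end{theorem}

\noindent\textit{Proof:} Put $L=\log(1/\omega)$. Take a sequence with $\omega\to0$, such that $\omega\log(1/\alpha)\to\infty$ in (a) and $\omega L^{-1}\log(1/\alpha)\to\infty$ in (b). It suffices to show that an optimal configuration with $k=k_0$ can eventually be improved by one more cluster.

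By Lemma \ref{l2} the constraint is inactive, so $S_j$ is the covariance matrix of $P_0(\cdot|Z_j)$. By Lemma \ref{l3}, $\beta\le C\omega L$. With $d=x-\mu_j$,
\begin{equation}\label{expand}
\log\frac{g_j(x)}{f_j(x)}=-\tfrac12d'(S_j^{-1}-\Sigma_j^{-1})d+O\big(\beta(1+|d|)\big).
\end{equation}
In particular $g_j/f_j\to1$ uniformly on $\{|d|^2\le CL\}$. Let $G=\max_jg_j$. We will find $R\to\infty$ and a point $x_0$ such that
\begin{equation}\label{hole}
\rho(x_0)\le R\le1/\omega,\qquad R^2=o(\log(1/\alpha)),\qquad G(x_0)\le\omega^{p+1}f(x_0).
\end{equation}

\textit{Why (\ref{hole}) suffices.} On the ball $B$ with centre $x_0$ and radius $1/R$, both $f$ and $G$ vary by bounded factors. Also $P_0(B)\ge e^{-CR^2}\ge2\alpha$. So $Z=B\setminus Z_0$ has probability $m\ge R^{-p}f(x_0)/C$. Remove $Z$ from the old clusters and give it the kernel $g=m\phi(\cdot;x_0,S_1)$, which respects the constraint. On $Z$ we have $g/G\ge1/(C\omega)$. The value therefore increases by $\int_Zf\log(g/G)-m>0$.

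\textit{Proof of (\ref{hole}) in (a).} Fix $j$ and its partner $l$, and let $\Delta_{jl}=|\mu_j-\mu_l|$. Let $\min(f_j,f_l)$ attain its maximum $t$ at $x^*$. There $f_j=f_l$, and the two gradients point in opposite directions. Both $|x^*-\mu_j|$ and $|x^*-\mu_l|$ are of order $\Delta_{jl}$, and $\log(1/t)\asymp\Delta_{jl}^2$. So, for a unit vector $v$ and some $\sigma_1,\sigma_2\asymp\Delta_{jl}$,
\[
f_j(x^*+\xi)=te^{-\sigma_1v'\xi-\xi'\Sigma_j^{-1}\xi/2},\qquad
f_l(x^*+\xi)=te^{\sigma_2v'\xi-\xi'\Sigma_l^{-1}\xi/2}.
\]
This gives $\int\min(f_j,f_l)\le Ct/\Delta_{jl}$. For a large constant $C'$, let
\[
Q=\{x^*+\xi:|\xi|\le1,\ C'\le\Delta_{jl}\,v'\xi\le2C'\}.
\]
Then $f_l\ge2f_j$ on $Q$ and $\int_Qf_j\ge t/(C\Delta_{jl})$. By the hypothesis and (\ref{sand}), $\int_Qf_j\asymp t/\Delta_{jl}\asymp\omega$, and so $\Delta_{jl}^2\asymp L$. By (\ref{expand}), $g_l>g_j$ on $Q$, so $Q\subset Z_j^c$. Lemma \ref{l3} gives $\int_{Z_j^c}f_j\le C\omega$. Hence the positive semidefinite matrix
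\[
\Lambda_j=\int_{Z_j^c}(x-\mu_j)(x-\mu_j)'f_j
\]
has trace of order $\omega L$. For the upper bound, split the integral at $|x-\mu_j|^2=CL$.

Next we claim that
\begin{equation}\label{gain}
\int_{Z_j}(1+|x-\mu_j|^2)(f-f_j)=o(\omega L).
\end{equation}
At a point of $Z_j$ with $f>f_j$ we have $f=f_i$ for some $i\neq j$, and $g_j\ge g_i$. The latter implies $|x-\mu_j|^2\le C(1+|x-\mu_i|^2)$. Where $|x-\mu_i|^2\le CL$, (\ref{expand}) then gives $f-f_j\le o(1)\min(f_j,f_i)$. The remaining points contribute at most $\omega^2$ if $C$ is large. This proves (\ref{gain}).

Since $\int\{(x-\mu_j)(x-\mu_j)'-\Sigma_j\}f_j=0$, we obtain $S_j=\Sigma_j-\Lambda_j/m_j+o(\omega L)$. So there are unit vectors $v_j$ with
\[
d'(S_j^{-1}-\Sigma_j^{-1})d\ge\omega L\big\{(v_j'd)^2/C-o(1)|d|^2\big\}\quad\text{for all }d .
\]
Take $R^2=M/\omega$, with $M$ a constant. A ball cannot be covered by $k_0$ sufficiently thin slabs. So there is $x_0$ with $|x_0-\mu_1|\le R$ and $|v_j'(x_0-\mu_j)|\ge R/C$ for all $j$.

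For a large constant $C_2$, the indices with $|x_0-\mu_j|>C_2R$ satisfy $g_j(x_0)\le e^{-R^2}f_1(x_0)$. For the other indices, (\ref{expand}) gives $\log(g_j/f_j)(x_0)\le-ML/C+o(L)$, with $C$ independent of $M$. Choosing $M$ large proves (\ref{hole}).

\textit{Proof of (\ref{hole}) in (b).} Let $\Phi$ be the standard normal distribution function. Here $\omega\sim1-\Phi(r)$, $r^2\asymp L$ and $\log(f_1/f_2)=2rx_1$, where $x_1$ is the first coordinate. By (\ref{expand}), $Z_1$ and $Z_2$ differ from the half-spaces $\{\pm x_1>0\}$ only within
\[
Z_0\cup\{\rho^2>CL\}\cup\{|x_1|\le C\omega L^2/r\}.
\]
For large $C$ this set has probability $O(\omega^2L^2)$. It contributes $o(\omega)$ to the moments of order at most two about $\mu_j$. With $N$ standard normal,
\[
E|r+N|=r+2\int_r^\infty(1-\Phi)=r+(2+o(1))\omega/r .
\]
Hence $(S_j)_{11}=\operatorname{Var}|r+N|+o(\omega)=1-(4+o(1))\omega$, and $(S_j^{-1})_{11}\ge1/(S_j)_{11}\ge1+3\omega$. Take $R^2=(p+1)L/\omega$ and $x_0=(r+R)e_1$. Then (\ref{expand}) gives $\log(g_j/f_j)(x_0)\le-\frac32(p+1)L+o(1)$ for $j=1,2$, which proves (\ref{hole}). \hfill$\square$

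\section{Choosing the number of clusters from a sample}\label{s3}

The plateaus found above are stable under weak perturbations of the distribution. The compactness argument below follows that of \cite{G08}.

\begin{proposition}\label{p1}
Let $P$ have a density and let $0<\alpha<1$. Suppose that, for $k=K$, every optimal configuration has exactly $k^*$ clusters. There is $\varepsilon>0$ such that
\[
\LL_{\alpha',k}(P')<\LL_{\alpha',k^*}(P')=\LL_{\alpha',k'}(P')\qquad(k<k^*\le k'\le K)
\]
whenever $|\alpha'-\alpha|\le\varepsilon$ and $P'$ is within Prokhorov distance $\varepsilon$ of $P$.
\end{proposition}

\noindent\textit{Proof:} Let $Q_n\to P$ weakly and $\alpha_n\to\alpha$. We show that eventually every maximizer $D_n$ for $(Q_n,\alpha_n,K)$ has exactly $k^*$ positive weights. Note that
\[
\Gamma(P,\alpha,D)=\min_{y>0}\{q\log y+P[\log_+(D/y)]\},
\]
the minimum being attained at an $\alpha$-quantile of $D$. Suppose that uniformly bounded functions $D_n$ converge locally uniformly to $D>0$. By tightness their quantiles stay in a compact subset of $(0,\infty)$, and so $\Gamma(Q_n,\alpha_n,D_n)\to\Gamma(P,\alpha,D)$. In particular, $\liminf\LL_{\alpha_n,K}(Q_n)\ge\LL_{\alpha,K}(P)$.

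For some $\delta>0$ and all large $n$, any $K$ balls of radius $\delta$ have total $Q_n$-mass at most $q/2$. So maximizers $D_n$ exist. If $\sigma_n^2$ is the smallest eigenvalue in $D_n$, then
\[
\Gamma(Q_n,\alpha_n,D_n)\le-(1-\alpha_n)p\log\sigma_n-\frac{q\delta^2}{8c\sigma_n^2}.
\]
Thus $\sigma_n$ is bounded away from $0$ and $\infty$. Along a subsequence, the weights and scatter matrices converge, and each mean converges or escapes to infinity. Then $D_n\to D$ locally uniformly, where $D$ is formed by the components that do not escape.

We cannot have $D\equiv0$, since the values would tend to $-\infty$. Hence $\Gamma(P,\alpha,D)\ge\LL_{\alpha,K}(P)$. The weights in $D$ add up to one, as otherwise rescaling them would exceed the maximum. So $D$ is a maximizer for $P$, and exactly $k^*$ weights have positive limits. The other components of $D_n$ tend to zero uniformly. They eventually lie below the trimming threshold and receive no mass, so their optimal weights are zero. \hfill$\square$

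\begin{corollary}\label{c2}
Consider an i.i.d.\ sample from a distribution as in Theorem \ref{t1} with $\alpha>0$, or as in Theorem \ref{t2}. Let $k^*$ be $k_0$ or $k(\alpha)$, respectively, and fix $K\ge k^*$. Almost surely, for all large $n$,
\[
t^n_{k,\alpha}=0\quad\text{for }k^*\le k<K,
\]
and $k^*$ is the smallest maximizer of $k\mapsto\LL(\alpha,k;\mathcal X_n)$ on $\{1,\dots,K\}$. This remains true if a sufficiently small fixed proportion of the observations is replaced by arbitrary points.
\end{corollary}

\noindent\textit{Proof:} The empirical measures converge weakly almost surely. Replacing $\varepsilon n/2$ points moves them by at most $\varepsilon/2$ in Prokhorov distance. Apply Proposition \ref{p1}. \hfill$\square$\medskip

No penalty is therefore needed for consistency. The corollary also bears on the parametric bootstrap of \cite{G25}, whose $p$-value counts the resampled increments that strictly exceed $t^n_{k,\alpha}$. If ties are counted as well, the $p$-value at $k^*$ is eventually one, whatever the resampling scheme.

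\section{Illustrative examples}\label{s4}

\textit{Two univariate components.} Take equal weights, unit variances and means $\pm r$, so that $\omega=1/\Phi(r)-1$. In model (C), two disjoint intervals of half-length $\ell\le r$ around the means have probability $(2\Phi(\ell)-1)/\Phi(r)$. Hence Theorem \ref{t1} gives (\ref{plateau}) for every $r>0$, every $c\ge1$ and every $\alpha\ge\omega$. For $r=2$ this covers $\alpha\ge0.024$, and for $r=3$ it covers $\alpha\ge0.0014$.

Theorems \ref{t2} and \ref{t3} locate the actual transition, which occurs long after the two intervals have met. Let $c>1$, $\Delta=2r\to\infty$ and $\alpha\to0$, so that $\log(1/\omega)\sim\Delta^2/8$. In both models, for any fixed $\epsilon>0$, eventually
\begin{align*}
\text{(\ref{plateau}) holds if}\quad&\Delta^2\ge(8+\epsilon)\log\log(1/\alpha),\\
\text{(\ref{plateau}) fails if}\quad&\Delta^2\le(8-\epsilon)\log\log(1/\alpha).
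\end{align*}

\textit{The constraint.} Some hypothesis on $c$ is necessary, even for one untrimmed component. For $P_0=N_2(0,\operatorname{diag}(4,1))$ and $c=1$ we have $\LL_{0,1}(P_0)=-\log(5\pi e)$. Splitting by the sign of the first coordinate gives $-\log((10-16/\pi)\pi e)$, which is larger.

\textit{A misleading flat step.} Fix $\alpha>0$ and apply Proposition \ref{p1} to $N_p(0,I)$ with $K=2$. Choose $k_0$ distinct points whose empirical measure is within $\varepsilon/2$ of $N_p(0,I)$. Let $P_\sigma$ be the equally weighted mixture with these means and covariance matrix $\sigma^2I$. For small $\sigma$ we get $\LL_{\alpha,1}(P_\sigma)=\LL_{\alpha,2}(P_\sigma)$, and this value stays bounded as $\sigma\to0$. Yet $\LL_{\alpha,k_0}(P_\sigma)\to\infty$. So stopping at the first zero increment can miss arbitrarily well-separated components. This is why Corollary \ref{c2} uses the smallest maximizer.

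\section{Conclusions and further directions}\label{s5}

For well-separated normal components, the classification trimmed likelihood curves have an exact plateau, which starts at the number of components that survive trimming. Trimming is needed for this even without outliers, although very little of it suffices. In the two-component model of \cite{G25}, the transition occurs when $\omega\log(1/\alpha)$ is of order one.

Some questions remain open. The constants in Theorems \ref{t2} and \ref{t3} are not explicit, and Theorem \ref{t2} does not cover levels at which the constraint is active. For the symmetric mixture, our two bounds on the critical value of $\log(1/\alpha)$ differ by a factor $\log(1/\omega)$. We have also not studied the power of the bootstrap procedure, or the local maxima that the TCLUST algorithm may return.

\appendix
\section{Proof of Lemma \ref{l2}}\label{a1}

We use the following fact. If polynomials of degree at most two tend to zero uniformly on sets whose standard normal probabilities are bounded away from zero, then their coefficients tend to zero. Otherwise we could normalize the coefficients and extract a nonzero limit polynomial, whose zero set would have positive measure.

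In each case below we single out ``good'' clusters and show that the others have total mass $o(1)$. Each good cluster is attached to some $j\in J=J(\alpha_*)$, and its parameters approach those of $\hat g_j$.

\medskip\noindent\textit{The case $\alpha_*>0$.} Let $y=y(\alpha_*)$. For $j\in J$, take $W_j,H_j,\Psi_j$ from Lemma \ref{l1} with $(s_j,T_j)$. All of them refer to this same $y$. Put $W_j=0$ for $j\notin J$.

Consider the kernels $\hat g_j$, $j\in J$, on the ellipsoids $\{u_j<T_j\}$, dilated by a factor $1+o(1)$ so that their total probability is $q$. This configuration is feasible. By the equality case of (\ref{cert}), the optimal value satisfies
\begin{equation}\label{low}
V\ge q(1+\log y)+\sum_j\int W_j(f_j^0)-o(1).
\end{equation}

For a cluster $i$ of the optimal configuration, let $\mu_j$ be a mean nearest to $b_i$. Put $h_i=\max\zeta_i$ and
\[
\tau_i=\frac1{m_i}\int_{Z_i}\big(f_j^0\zeta_i-W_j(f_j^0)\big)_+ .
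\]
If $j\in J$, Lemma \ref{l1} gives
\begin{equation}\label{tau}
\tau_i\le\frac1{m_i}\int_{Z_i}H_j(\zeta_i)\le\Psi_j(h_i)\le1 .
\end{equation}
If $j\notin J$, the computation in that lemma, Remark \ref{r1} and regularity give
\[
\tau_i\le\frac{s_j}{m_i}\int(\zeta_i)_+=\frac{s_j}{y}\,\frac{(h_i)_+^{a+1}e^{-h_i}}{\Gamma(a+2)}\le\frac{s_j\gamma_0}{y}<1 .
\]
For $l\ne j$, let $\sigma^2$ be the largest eigenvalue of $S_i+\Sigma_l$. Since $|b_i-\mu_l|\ge\Delta/2$,
\[
\int f_l^0g_i=\pi_l^0m_i\,\phi(b_i;\mu_l,S_i+\Sigma_l)\le Cm_i\sigma^{-1}e^{-\Delta^2/(8\sigma^2)}\le Cm_i/\Delta .
\]
Now use $(\zeta_i)_+\le g_i/y$ and $(f-f_j^0)_+\le\omega f_j^0+\eta\sum_{l\ne j}f_l^0$. Uniformly in $i$,
\[
\int_{Z_i}f\zeta_i\le\int_{Z_i}f_j^0(\zeta_i)_++o(m_i)\le\int_{Z_i}W_j(f_j^0)+m_i\tau_i+o(m_i).
\]
Summing, and comparing (\ref{value}) with (\ref{low}), we get $\sum_im_i(1-\tau_i)\to0$. So there is $\delta\to0$ such that the clusters with $\tau_i<1-\delta$ have total mass $o(1)$. Call the others good.

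Take any sequence of good clusters, with $j$ fixed along a subsequence. Then $j\in J$, and $h_i\to T_j/\nu_j$ by (\ref{tau}), where $\nu_j=\nu(T_j)$. Also
\[
0\le\frac1{m_i}\int\Big\{H_j(\zeta_i)-\big(f_j^0\zeta_i-W_j(f_j^0)\big)_+\Big\}\le1-\tau_i\to0 .
\]
Substitute $x=b_i+S_i^{1/2}\xi$, so that $\zeta_i=h_i-|\xi|^2/2$ and $dx/m_i=d\xi/((2\pi)^aye^{h_i})$. On the ball $|\xi|^2\le T_j/\nu_j$, the quantity $H_j(\zeta_i)$ is bounded away from zero. So the gap in Lemma \ref{l1}(i) tends to zero in measure there. This gap is convex in $t$ and has a unique zero, whence
\[
u_j(b_i+S_i^{1/2}\xi)-\nu_j|\xi|^2/2\to0
\]
in measure on the ball. The fact about polynomials gives $S_i\to\nu_j\Sigma_j$ and $b_i-\mu_j\to0$. Then $m_i=ye^{h_i}|2\pi S_i|^{1/2}\to\pi_j^0F_a(T_j)$.

After centering at $\mu_j$, the functions $H_j(\zeta_i)/m_i$ converge in $L^1$ to a probability density that depends only on $j$. By (\ref{tau}) their integrals over $Z_i$ tend to one. As the $Z_i$ are disjoint, eventually at most one good cluster is attached to each $j$.

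\medskip\noindent\textit{The case $\alpha_*=0$.} Since $|\log f|\le C(1+\rho^2)$, (\ref{tail}) shows that any set of probability $\alpha$ contributes $o(1)$ to $\int f\log f$. The function $\log(f/\max_jf_j^0)$ is bounded and tends to zero in probability. Using the feasible kernels $f_j^0$, we get $V\ge\int f\log f-o(1)$. On the other hand, the optimal value is
\[
V=\int_{\cup Z_i}f\log f-\sum_im_i\mathrm{KL}_i,
\]
where $\mathrm{KL}_i$ is the Kullback--Leibler divergence of $I_{Z_i}f/m_i$ from $g_i/m_i$. Hence $\sum_im_i\mathrm{KL}_i\to0$.

Call a cluster good if $\mathrm{KL}_i\le\delta$ and $P_0(\rho\le\sqrt\Delta\,|Z_i)\ge1/2$. By (\ref{tail}), the other clusters have total mass $o(1)$ if $\delta\to0$ slowly enough. For good clusters, Pinsker's inequality gives
\begin{equation}\label{pins}
\int|I_{Z_i}f-g_i|=o(m_i).
\end{equation}
Moreover, $f/f_j^0\to1$ uniformly on $\{|x-\mu_j|\le\sqrt\Delta\}$. So, for some $j$, $\log(f_j^0/g_i)\to0$ uniformly on a set with probability at least $1/(3k_0)$ under $g_i/m_i$. Apply the fact about polynomials in the variable $\xi$. It gives $S_i\to\Sigma_j$, then $b_i-\mu_j\to0$, and then $m_i\to\pi_j^0$. By (\ref{pins}), $\int_{Z_i}g_i/m_i\to1$. So again at most one good cluster is attached to each $j$.

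\medskip
In both cases the total mass of the good clusters tends to $1-\alpha_*=\sum_{j\in J}\pi_j^0F_a(T_j)$. Every $j\in J$ therefore has exactly one. \hfill$\square$

\section{Proof of Lemma \ref{l3}}\label{a2}

Label the main clusters $1,\dots,k_0$ and put $G=\max_{j\le k_0}g_j$. By Lemma \ref{l2}, $\beta\to0$ and all $S_i$ have eigenvalues in $[1/C,C]$. We have
\begin{align}
|\log(g_j/f_j)|&\le C\beta(1+|x-\mu_j|^2)&&\text{for }j\le k_0,\label{b1}\\
|x-b_i|^2&\le C(1+\rho(x)^2)&&\text{for }x\in Z_i\text{ and every }i,\label{b2}\\
f/G&\le k_0e^{C\beta(1+\rho^2)}.\label{b3}
\end{align}
Here (\ref{b2}) follows from $g_i\ge G\ge e^{-C\rho^2}/C$ on $Z_i$. For (\ref{b3}), apply (\ref{b1}) to the largest $f_l(x)$, whose mean satisfies $|x-\mu_l|^2\le C(1+\rho(x)^2)$.

\medskip\noindent\textit{Step 1: the other clusters are remote.} Let $i>k_0$ and $\rho_i=\rho(b_i)$. Deleting $g_i$ and assigning $Z_i$ to the main clusters is feasible, so it cannot increase $V$. Hence $m_i\le\int_{Z_i}f\log(g_i/G)$. Put $\psi(t)=t_+e^{-t}\le1/e$ and $X=b_i+S_i^{1/2}\xi$, with $\xi$ standard normal. Then
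\begin{equation}\label{del}
1\le E\Big[\frac{f(X)}{G(X)}\,\psi\Big(\log\frac{g_i(X)}{G(X)}\Big)\Big].
\end{equation}
If $\rho_i$ stayed bounded along a subsequence, then $f(X)/G(X)\to1$ in probability, with uniform integrability by (\ref{b3}). The right side of (\ref{del}) would be at most $1/e+o(1)$. Therefore $\rho_i\to\infty$, uniformly in $i>k_0$.

For $j\le k_0$, the quadratic polynomial $Q_j(\xi)=\log(g_i/g_j)(X)$ has bounded Hessian. Its gradient at zero is $S_i^{1/2}S_j^{-1}(b_i-b_j)$, of length at least $\rho_i/C$. So, on a ball $|\xi|\le\rho_i/C'$, its derivative in that fixed direction is at least $\rho_i/(2C)$. Integrate along lines in this direction, using $\int\psi^2<\infty$, and add the normal tail outside the ball. This gives $E\psi(Q_j)^2\le C/\rho_i$.

Now $\psi(\log(g_i/G))\le\sum_j\psi(Q_j)$ and $\rho(X)\le\rho_i+C|\xi|$. By (\ref{b3}), (\ref{del}) and the Cauchy--Schwarz inequality,
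\[
1\le C\rho_i^{-1/2}e^{C\beta\rho_i^2}.
\]
Thus $\beta\rho_i^2\ge(\log\rho_i)/C\to\infty$. In particular $\rho_i^2\ge1/\beta$, and then $\rho_i^2\ge\log(1/\beta)/(C\beta)$. By (\ref{b2}), $\rho_i\le C(1+\rho(x))$ for $x\in Z_i$. So (\ref{tail}) yields
\begin{equation}\label{zplus}
\int_{Z_+}(1+\rho^2)f\le C\exp\Big(-\frac{\log(1/\beta)}{C\beta}\Big).
\end{equation}

\noindent\textit{Step 2: misclassification.} Let $j\ne l$ be main clusters, and let $x\in Z_j$ satisfy $|x-\mu_l|^2\le1/\beta$. By (\ref{b2}), $|x-\mu_j|^2\le C/\beta$. Since $g_j\ge g_l$ at $x$, (\ref{b1}) gives $f_l\le C\min(f_j,f_l)$ there. Hence $\int_{Z_j}f_l\le C\chi$, where
\[
\chi=\bar\omega+e^{-1/(C\beta)} .
\]
By (\ref{sand}) and (\ref{zplus}),
\begin{equation}\label{l1err}
\int|I_{Z_j}f-f_j|\le\sum_{l\ne j}\Big(\int_{Z_j}f_l+\int_{Z_l}f_j\Big)+\alpha+P_0(Z_+)\le C\chi .
\end{equation}
Splitting at $|x-\mu_j|^2=C\log(1/\chi)$, and using (\ref{b2}) and (\ref{tail}), we get
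\[
\int(1+|x-\mu_j|^2)\,|I_{Z_j}f-f_j|\le C\chi\log(1/\chi).
\]
Let $\bar S_i$ be the covariance matrix of $P_0(\cdot|Z_i)$. It follows that $m_j$, $b_j$ and $\bar S_j$ are within $C\chi\log(1/\chi)$ of $\int f_j$, $\mu_j$ and $\Sigma_j$, respectively.

\medskip\noindent\textit{Step 3: the constraint.} The other clusters might make the constraint active, so we must still compare $S_j$ with $\bar S_j$. The feasible families of matrices $\Omega_i=S_i^{-1}$ form a convex set. Optimality therefore gives, for every feasible family $(\Omega_i^*)$,
\[
\sum_im_i\tr\{(S_i-\bar S_i)(\Omega_i^*-\Omega_i)\}\le0 .
\]
Fix a main cluster $j$ and a symmetric matrix $E$ with $\|E\|\le1$. Take $\Omega_j^*=\Omega_j+tE$, leave the other main matrices unchanged, and take $\Omega_i^*=\Omega_1$ for $i>k_0$. Since $c>\kappa$, this is feasible for a small fixed $t>0$. By (\ref{b2}) and (\ref{zplus}),
\[
\|S_j-\bar S_j\|\le C\sum_{i>k_0}m_i(1+\tr\bar S_i)\le C\int_{Z_+}(1+\rho^2)f\le Ce^{-1/(C\beta)} .
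\]

\noindent\textit{Step 4: conclusion.} Steps 2 and 3 give
\[
\beta\le C\chi\log(1/\chi)+Ce^{-1/(C\beta)}\le C\bar\omega\log(1/\bar\omega)+o(\beta),
\]
which is the first claim. It implies $e^{-1/(C\beta)}\le\bar\omega$, so (\ref{l1err}) gives the second. It also implies $\log(1/\beta)/\beta\ge1/(C\bar\omega)$, so (\ref{zplus}) gives the third. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BW} P. Bryant and J.~A. Williamson. Asymptotic behaviour of classification maximum likelihood estimates. \emph{Biometrika}, 65:273--281, 1978.

\bibitem{BDJ} R.~W. Butler, P.~L. Davies and M. Jhun. Asymptotics for the minimum covariance determinant estimator. \emph{Annals of Statistics}, 21:1385--1400, 1993.

\bibitem{CN} N. Chia and J. Nakano. M-decomposability, elliptical unimodal densities, and applications to clustering and kernel density estimation. arXiv:0802.1669, 2008.

\bibitem{GR} M.~T. Gallegos and G. Ritter. Strong consistency of $k$-parameters clustering. \emph{Journal of Multivariate Analysis}, 117:14--31, 2013.

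\bibitem{G08} L.~A. Garc\'{\i}a-Escudero, A. Gordaliza, C. Matr\'an and A. Mayo-Iscar. A general trimming approach to robust cluster analysis. \emph{Annals of Statistics}, 36:1324--1345, 2008.

\bibitem{G11} L.~A. Garc\'{\i}a-Escudero, A. Gordaliza, C. Matr\'an and A. Mayo-Iscar. Exploring the number of groups in robust model-based clustering. \emph{Statistics and Computing}, 21:585--599, 2011.

\bibitem{G25} L.~A. Garc\'{\i}a-Escudero, C. Hennig, A. Mayo-Iscar, G. Morelli and M. Riani. Choice of trimming proportion and number of clusters in robust clustering based on trimming. arXiv:2309.08468, 2023. Journal version: \emph{Journal of Computational and Graphical Statistics}, 2025, doi:10.1080/10618600.2025.2554675.

\bibitem{TS} P. Spurek and J. Tabor. Cross-entropy clustering. arXiv:1210.5594, 2012.

\bibitem{TGM} L. Trapote Reglero, L.~A. Garc\'{\i}a-Escudero and A. Mayo-Iscar. Extending TCLUST to higher dimensions. arXiv:2606.03750, 2026.

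\end{thebibliography}

\end{document}
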